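\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Poi}{{\rm Poi}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\M}{\mathcal M}
\newcommand{\Con}{\mathcal C}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\whp}{{\bf whp}}

\title{First passage percolation on the Erd\H{o}s--R\'enyi random graph:\\
a Poisson law for the hopcount at every edge density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study first passage percolation on the Erd\H{o}s--R\'enyi random graph $G_n(p)$ with rate 1 exponential edge weights. Let $W_n$ and $H_n$ be the weight and the number of edges (the hopcount) of the optimal path between two vertices that are conditioned to be connected. We prove that $(W_n,H_n-1)$ is within total variation distance $C/\sqrt{\log n}$ of $(W_n,\Poi(npW_n))$. There is no assumption on $p$, and the order of the error is optimal. We deduce a local limit theorem, find the limit laws in the barely supercritical regime, and show that $H_n$ obeys a central limit theorem if and only if $(np-1)\log n\to+\infty$.

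We also determine the first-order asymptotics of the maximal hopcount when $np>1$ is fixed, for general non-negative weights. For exponential weights the constant is always larger than the one conjectured by Bhamidi, van der Hofstad and Hooghiemstra.
\end{abstract}

\noindent{\bf MSC2020 subject classification.} 60C05, 05C80, 60F05, 60K35.

\section{Introduction}
In first passage percolation (FPP), the edges of a graph carry independent random weights, which are read as the times that a fluid needs to cross them. Two statistics describe the route from one vertex to another: the weight of the lightest path, and its number of edges, called the hopcount.

On the complete graph with exponential weights, the hopcount is asymptotically normal with mean and variance $\log n$ \cite{Jan,HHM}. Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH11} proved a central limit theorem (CLT) on the Erd\H{o}s--R\'enyi random graph (ERRG) $G_n(p_n)$ when $np_n\to\lambda\in(1,\infty]$. For fixed $\lambda>1$, the CLT has since been extended to weights with a density \cite{BHH17}, to general non-negative weights by Daly, Schulte and Shneer \cite{DSS}, and to signed weights by Ma and Maillard \cite{MM}. All these results on the ERRG concern weak convergence, and all keep the mean degree away from the critical value $1$.

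Our aim is to describe the hopcount in the model of \cite{BHH11} for every $p$, and in total variation. We go beyond the earlier work in three ways.
\begin{enumerate}
\item[(a)] We prove one Poisson approximation that holds uniformly from the subcritical regime, through the critical window, up to the complete graph. Its error is of optimal order. It rests on an exact identity for the hopcount.
\item[(b)] We find exactly for which sequences $p_n$ the CLT holds. It breaks down when $np_n-1$ is of order $1/\log n$, far outside the critical window.
\item[(c)] We find the largest hopcount over all pairs of vertices, under the weight assumption of \cite{DSS}. This disproves the hopcount conjecture of \cite{BHH11} for every $\lambda>1$.
\end{enumerate}

\section{Results}
We work on $G_n(p)$ with $n\ge3$ and $p\in(0,1]$. We write $\lambda=np$ and, when $\lambda>1$, $\beta=\lambda/(\lambda-1)$; an index $n$ is added for sequences. Except in Theorem \ref{thm:max}, the edge weights are i.i.d.\ exponential with rate 1. A \emph{geodesic} is a self-avoiding path of minimal weight between its endpoints. Let $W_n$ and $H_n$ be the weight and the number of edges of the geodesic between vertices $1$ and $2$. We write $\PP^*$ and $\EE^*$ for probability and expectation given that these vertices are connected, and all statements on $W_n$ and $H_n$ refer to $\PP^*$.

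The symbol $\Poi(\nu)$ denotes a Poisson variable with mean $\nu$, conditionally on $\nu$ if $\nu$ is random. Further, $Z$ is standard normal, $\dtv$ is the total variation distance between laws, and \whp\ means with probability tending to one. The positive constants $c,C$ may change from line to line.

\begin{Theorem}[Poisson law for the hopcount]\label{thm:poi}
There is an absolute constant $C$ such that, for all $n\ge 3$ and all $p\in(0,1]$,
\[
\Delta_n:=\dtv\Big((W_n,H_n-1),\ (W_n,\Poi(\lambda W_n))\Big)\le\frac{C}{\sqrt{\log n}}.
\]
If $\liminf np_n>1$, then $\liminf\Delta_n\sqrt{\log n}>0$.
\end{Theorem}

Away from criticality the random mean can be replaced by a constant. This gives a rate and a local version for the CLTs in \cite[Theorem 2.1 and Corollary 2.4(a)]{BHH11}.

\begin{Corollary}[Rate of convergence and local limit theorem]\label{cor:llt}
For every $\delta>0$ there is a constant $C_\delta$ such that, whenever $\lambda\ge1+\delta$, and with $\Pi=\Poi(\beta\log n)$,
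\[
\dtv(H_n-1,\Pi)\le\frac{C_\delta}{\sqrt{\log n}},\qquad
\sup_k\big|\PP^*(H_n-1=k)-\PP(\Pi=k)\big|\le\frac{C_\delta}{\log n}.
\]
\end{Corollary}

Closer to criticality, the fluctuations of $W_n$ compete with the Poisson fluctuations. Let $\Xi=M_1+M_2-M_3$, where $M_1,M_2,M_3$ are independent standard Gumbel variables, independent of $Z$.

\begin{Theorem}[Barely supercritical regime]\label{thm:barely}
Let $\eps_n=\lambda_n-1\to0$ and $\eps_n^3n\to\infty$. Then
\[
\Big(\eps_nW_n-\log(4\eps_n^3n),\ \frac{H_n-\lambda_nW_n}{\sqrt{\lambda_nW_n}}\Big)\convd(\Xi,Z).
\]
If moreover $\eps_n\log n\to\sigma^2\in[0,\infty)$, then $H_n/\beta_n-\log(4\eps_n^3n)\convd\Xi+\sigma Z$.
\end{Theorem}

\begin{Theorem}[Exact range of the CLT]\label{thm:clt}
Let $(p_n)$ be any sequence in $(0,1]$. There exist $b_n\in\mathbb R$ and $c_n>0$ with $(H_n-b_n)/c_n\convd Z$ if and only if
\[
(\lambda_n-1)\log n\to+\infty .
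\]
In that case one can take $b_n=c_n^2=\beta_n\log(\delta_n^3n)$, where $\delta_n=\min(\lambda_n-1,1)$.
\end{Theorem}

We next consider extremal paths. Fix $\lambda>1$, and let the weights be i.i.d.\ copies of any random variable $X\ge0$ with $\lambda\PP(X=0)<1$. The function
\[
\phi(s)=-\log\big(\lambda\EE[e^{-sX}]\big),\qquad s>0,
\]
is smooth, concave and strictly increasing, and has a unique zero $\alpha$. Let $\mu\in(0,1)$ solve $\mu e^{-\mu}=\lambda e^{-\lambda}$, and put $L=\log(1/\mu)$.

\begin{Theorem}[Maximal hopcount]\label{thm:max}
Let $H_n^{\max}$ be the largest number of edges of a geodesic in $G_n(\lambda/n)$. Then, in probability,
\begin{equation}\label{eq:dstar}
\frac{H_n^{\max}}{\log n}\longrightarrow d^*:=\min_{s>\alpha}\frac{1+s/\alpha}{\min(\phi(s),L)}.
\end{equation}
The same holds if only unique geodesics in the giant component are counted.
\end{Theorem}

\begin{Remark}[The conjecture of \cite{BHH11}]
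For exponential weights, the substitution $z=(1+s)/\lambda$ gives
\[
d^*=\min_{1<z\le1/\mu}\frac{2+\beta(z-1)}{\log z}.
\]
In \cite[Theorem 2.6]{BHH11} the lower bound $\beta+2/L$ is given, and it is conjectured to be sharp. (The denominator printed there as $\log|\mu_\lambda|$ is to be read as $|\log\mu_\lambda|$.) Since $z-1>\log z$, we have $d^*>\beta+2/L$ for all $\lambda>1$. For $\lambda=2$ the two values are $5.47$ and $4.22$. The corresponding question for the maximal weight was settled by Amini and Lelarge \cite{AL}.
\end{Remark}

For $X\equiv1$, formula \eqref{eq:dstar} gives the known diameter constant $1/\log\lambda+2/L$ \cite{FR,RW}. For exponential weights and $\lambda\to\infty$, it tends to the constant $3.5911\ldots$ found by Addario-Berry, Broutin and Lugosi \cite{ABL} on the complete graph. Amini and Peres \cite{AP} treated random regular graphs with exponential weights.

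For $p=1$ the hopcount is a depth in a random recursive tree, for which Poisson approximation is classical \cite{DS}. In the barely supercritical regime, the unweighted diameter was found in \cite{DKLP,RW}. We stress that Theorems \ref{thm:poi}--\ref{thm:clt} concern exponential weights. We do not prove versions of them for the weights of \cite{DSS,MM}.

\section{Setting the stage for the proofs}
The idea behind Theorem \ref{thm:poi} is as follows. Regard the geodesic as an interval of length $W_n$ on which its interior vertices are marked. Inserting one more vertex at a given position multiplies the likelihood of the path by $p$, and there are about $n$ vertices to choose from. If every insertion produced a geodesic, the marks would form a Poisson process of rate $np$. An insertion fails when the new vertex opens a shortcut. We show that the expected total rate of failing insertions is bounded by an absolute constant, and we conclude by the Stein--Chen method.

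The rest of the paper is organized as follows.
\begin{itemize}
\item[(1)] In Section \ref{sec:id} we turn this idea into an exact identity on a Poisson multigraph.
\item[(2)] In Section \ref{sec:expl} we explore the multigraph, bound the remainder in the identity, transfer the results to the ERRG, and analyze the minimal weight near criticality.
\item[(3)] In Section \ref{sec:gen} we prove two lemmas for general weights.
\item[(4)] In Section \ref{sec:proofs} we prove the main results.
\end{itemize}

\subsection{An identity for the Poisson multigraph}\label{sec:id}
Let $\theta>0$. In the multigraph $\M=\M_n(\theta)$, each pair of vertices carries an independent Poisson process on $(0,\infty)$ with intensity $\theta e^{-x}dx$, and each point is an edge of that weight. In this model we put $\lambda=n\theta$. Let $d$ be the weighted distance, $W=d(1,2)$, $\Con=\{W<\infty\}$ and $\rho=\PP(\Con)$. On $\Con$, let $K$ be the number of interior vertices of the a.s.\ unique geodesic from $1$ to $2$, and define the \emph{remainder}
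\begin{equation}\label{eq:R}
R=\theta\sum_{v\in[n]}\Big[(W-d(1,v))_++(W-d(2,v))_+\Big].
\end{equation}

Let $\gamma=(1,v_1,\dots,v_k,2)$ have distinct vertices, and let $0<s_1<\dots<s_k<t$. To \emph{plant} this path is to add to $\M$ new edges along $\gamma$, with weights $s_1,s_2-s_1,\dots,t-s_k$. The multivariate Mecke formula \cite[Theorem 4.4]{LP} gives, for every functional $\Phi\ge0$ of the weighted multigraph,
\begin{equation}\label{eq:mecke}
\EE[\Phi;K=k]=\sum_\gamma\int\theta^{k+1}e^{-t}\,\EE[\Phi;\text{ the planted path is the geodesic}]\,ds_1\cdots ds_k\,dt,
\end{equation}
where on the right $\Phi$ is evaluated after planting.

\begin{Proposition}[Insertion identity]\label{prop:id}
We have $\theta(K+2)W\le R\le\lambda W$ on $\Con$. For every measurable $F$ that is non-negative or bounded,
\begin{equation}\label{eq:id}
\EE^*\big[KF(K-1,W)\big]=\EE^*\big[(\lambda W-R)F(K,W)\big].
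\end{equation}
\end{Proposition}

\begin{proof}
By the triangle inequality, the set of $s\in(0,W)$ with $d(1,v)\ge s$ and $d(v,2)\ge W-s$ has length
\[
\ell_v=W-(W-d(1,v))_+-(W-d(2,v))_+\in[0,W].
\]
Thus $\theta\sum_v\ell_v=\lambda W-R$. Also $\ell_v=0$ for the $K+2$ vertices of the geodesic. This proves the bounds on $R$.

Apply \eqref{eq:mecke} to the left side of \eqref{eq:id} on $\{K=k+1\}$, and account for the factor $K$ by marking one interior vertex $v$, at position $s$. Erasing $v$ from this \emph{fine} path, and merging its two edges, leaves a \emph{coarse} path with $k$ interior vertices and the same weight $t$. This is a measure-preserving bijection between marked fine paths and triples consisting of a coarse path, a vertex $v$ outside it, and a position $s\in(0,t)$. The densities in \eqref{eq:mecke} differ by a factor $\theta$.

Let $d$ be the distance after planting the coarse path, and $d'$ the distance after planting the fine path instead. We claim that
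\begin{equation}\label{eq:equiv}
d'(1,2)=t\quad\Longleftrightarrow\quad d(1,2)=t,\quad d(1,v)\ge s,\quad d(v,2)\ge t-s.
\end{equation}
If $d'(1,2)=t$, then $d'(1,v)=s$ and $d'(v,2)=t-s$, and the right side follows from $d'\le d$. Conversely, assume the right side and put $h(u)=\min\{d(1,u),s+d(v,u)\}$. Then $h$ is $1$-Lipschitz for $d$, with $h(1)=0$, $h(v)=s$ and $h(2)=t$. At each vertex of the coarse path, $h$ must therefore equal the position of that vertex. So $h$ is also $1$-Lipschitz along the two new edges at $v$, and $d'(1,2)\ge t$. This proves \eqref{eq:equiv}.

Integrating over $s$, summing over $v$ and using \eqref{eq:mecke} once more, we obtain $\EE[F(K,W)\,\theta\sum_v\ell_v;K=k]$. Summing over $k$ proves \eqref{eq:id} for $F\ge0$. Since $K\le n$, the bounded case follows by linearity.
\end{proof}

\section{Exploration of the multigraph}\label{sec:expl}

\subsection{A threshold construction}
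Let fluid spread from vertex $1$, so that $u$ becomes wet at time $t_u=d(1,u)$. Given the past, a dry vertex is wetted from a wet vertex $u$ at rate $\theta e^{-(t-t_u)}$. Let $N(t)$ be the number of wet vertices, and put
\[
Y(t)=\theta\sum_{u:\,t_u\le t}e^{-(t-t_u)},\qquad A(t)=\int_0^tY(s)\,ds,\qquad\text{so that}\quad A+Y=\theta N.
\]
Every dry vertex is wetted at rate $Y$. As in Sellke's construction of epidemics \cite{Sel}, we may thus take i.i.d.\ rate 1 exponential thresholds $Q_2,\dots,Q_n$, and let $v$ become wet when $A$ reaches $Q_v$.

From now on $N,Y,A$ refer to the process with vertex $2$ deleted. This changes nothing before time $W$. Then $Y(t)=y(A(t))$, where
\[
y(a)=\theta\big(1+\#\{v\ge3:Q_v\le a\}\big)-a.
\]
Let $\tau$ be the first zero of $y$, so that $\tau/\theta$ is the final number of wet vertices. With $Q=Q_2$, which is independent of $y$, we have $\Con=\{Q<\tau\}$. On this event,
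\begin{equation}\label{eq:sellke}
W=\int_0^Q\frac{da}{y(a)},\qquad
\theta\sum_v(W-d(1,v))_+=\theta\int_0^WN(t)\,dt=\int_0^Q\Big(1+\frac a{y(a)}\Big)da.
\end{equation}

\begin{Lemma}[Cluster bounds]\label{lem:cluster}
Let $0<\eps\le1$ and $(n-1)\theta\le1+\eps$. Then
\begin{equation}\label{eq:tail}
\PP(\tau>a)\le2\eps+C(na)^{-1/2},\qquad a>0.
\end{equation}
If also $\omega=\eps n^{1/3}\ge1$, then $\rho\le(4+C/\omega)\eps^2$.
\end{Lemma}

\begin{proof}
The variable $\tau/\theta$ is dominated by the total progeny $T$ of a Galton--Watson process with $\Poi(1+\eps)$ offspring. We have $\PP(T=\infty)\le2\eps$ and $\PP(T=j)=j^{-1}\PP(\Poi(j(1+\eps))=j-1)\le Cj^{-3/2}$. This gives \eqref{eq:tail}.

The process $y$ has drift $(n-1)\theta-1-a-y(a)$, which is at most $\eps-a$ before $\tau$. Optional stopping at the bounded time $\tau$ gives $\EE\tau^2\le2\eps\EE\tau+2\theta$. Take $a=\eps/\omega$ in
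\[
\EE\tau\le\EE[\tau\wedge a]+\big(\EE\tau^2\,\PP(\tau>a)\big)^{1/2}
\]
and use \eqref{eq:tail}. For $x=\EE\tau/\eps^2$ this yields $x\le C/\omega+\sqrt{(2x+C/\omega)(2+C/\omega)}$, so $x\le4+C/\omega$. Finally, $\rho=\EE[1-e^{-\tau}]\le\EE\tau$.
\end{proof}

\subsection{The mean of the remainder}

\begin{Proposition}[Uniform bound on the remainder]\label{prop:R}
There is an absolute constant $C$ such that $\EE^*R\le C$ for all $n\ge3$ and $\theta>0$.
\end{Proposition}

\begin{proof}
Put $\bar\lambda=(n-1)\theta$ and $\bar\eps=\bar\lambda-1$. Let $\mathcal F_a$ record which of $Q_3,\dots,Q_n$ are at most $a$, and their values. Let $u(a)=\PP(a<Q<\tau\mid\mathcal F_a)\le e^{-a}$. Since $\rho=\EE\int_0^\tau e^{-a}da$, we have
\begin{equation}\label{eq:poly}
\EE\int_0^\tau(1+a)^2e^{-a}\,da\le C\rho .
\end{equation}
By \eqref{eq:sellke} and the symmetry between $1$ and $2$, $\EE[R;\Con]=2\EE\int_0^\tau(1+a/y(a))u(a)\,da$. It therefore suffices to prove that
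\begin{equation}\label{eq:goal}
\EE\int_0^\tau\frac{a\,u(a)}{y(a)}\,da\le C\rho.
\end{equation}

\emph{Step 1: two bounds on $u$.} Condition on $\mathcal F_a$ and $Q>a$, with $a<\tau$, and stop the fluid when $A=a$. Each dry vertex has a $\Poi(y(a))$ number of edges to the wet set. These are independent of the multigraph on the dry vertices, which is unexplored. Vertex $2$ is reached only if its component in that multigraph receives such an edge. Hence $u(a)\le e^{-a}y(a)\chi$, where $\chi$ is the conditional mean size of this component.

By monotonicity, $\chi\le1+n\rho$. Moreover, there are $n-1-N$ dry vertices other than $2$, and $\theta(n-1-N)<\bar\lambda-a$ because $\theta N=a+y(a)$. Counting paths gives $\chi\le1/(a-\bar\eps)$ when $a>\bar\eps$. Thus
\begin{equation}\label{eq:u}
\frac{u(a)}{y(a)}\le e^{-a}(1+n\rho),\qquad\text{and}\qquad\frac{u(a)}{y(a)}\le\frac{e^{-a}}{a-\bar\eps}\quad\text{if }a>\bar\eps.
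\end{equation}
If $\bar\eps\le0$, the second bound proves \eqref{eq:goal}. So let $\bar\eps>0$, and put $\delta=\min(\bar\eps,1)$ and $a_0=\bar\eps+\delta/4$. For $a\ge a_0$ we have $a/(a-\bar\eps)\le5(1+a)$. By \eqref{eq:poly}, this range contributes at most $C\rho$ to \eqref{eq:goal}.

\emph{Step 2: the size of $y$ on $[0,a_0]$.} We have $\EE y(a)\ge m(a):=\bar\lambda(1-e^{-a})-a$, and we claim that
\begin{equation}\label{eq:m}
m(a)\ge\frac{c\bar\lambda\delta a}{(1+a)^2},\qquad0\le a\le a_0.
\end{equation}
If $\bar\eps\le1$, then $a/(1-e^{-a})\le1+a/2+a^2/12\le1+4\bar\eps/5$, so $m(a)\ge\delta a/9$. If $\bar\eps>1$ and $a\le\bar\lambda/2$, then $m(a)/\bar\lambda\ge1-e^{-a}-\frac12\min(a,1)\ge\frac18\min(a,1)$. If $\bar\eps>1$ and $\bar\lambda/2\le a\le a_0$, concavity gives $m(a)\ge m(a_0)/2\ge(\frac34-2e^{-5/4})/2>1/12$. Each case implies \eqref{eq:m}.

Since ${\rm Var}\,y(a)\le\bar\lambda^2ae^{-a}/(n-1)$, Chebyshev's inequality gives
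\[
\PP\big(y(a)<m(a)/2\big)\le C\min(1,1/x),\qquad\text{where }x=n\delta^2a .
\]
Also $\PP(\tau>a)\le C\delta(1+x^{-1/2})$, by \eqref{eq:tail} if $\bar\eps\le1$, and trivially otherwise. The event $\{\tau>a\}$ is decreasing in the thresholds, while $\{y(a)<m(a)/2\}$ is increasing. By Harris' inequality,
\begin{equation}\label{eq:bad}
\PP\big(\tau>a,\ y(a)<m(a)/2\big)\le\frac{C\delta}{x}=\frac{C}{n\delta a}.
\end{equation}

\emph{Step 3: the range $a\le a_0$.} Here $n\rho\ge n(1-e^{-\theta})\ge1/2$. By \eqref{eq:u} and \eqref{eq:bad}, the part of \eqref{eq:goal} where $y(a)<m(a)/2$ is at most
\[
C\rho\,\delta^{-1}\int_0^{a_0}e^{-a}\,da\le C\rho.
\]
By \eqref{eq:m}, the part where $y(a)\ge m(a)/2$ is at most $C\delta^{-1}\EE\int_0^{a_0\wedge\tau}(1+a)^2u(a)\,da$. If $\bar\eps\le1$, this is at most $C\rho$ because $\EE u(a)\le\rho$ and $a_0=5\delta/4$. If $\bar\eps>1$, it is at most $C\rho$ by \eqref{eq:poly}.
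\end{proof}

\begin{Lemma}[Moment bounds]\label{lem:mom}
For all $n\ge3$ and $\theta>0$,
\[
\lambda\EE^*W=\EE^*K+\EE^*R\le C\sqrt n,\qquad(\lambda-1)\EE^*W\le\log n+C.
\]
\end{Lemma}

\begin{proof}
The equality is \eqref{eq:id} with $F=1$. With $F(k,t)=k$ we get $\EE^*[K(K-1)]\le n\EE^*[\theta KW]\le n\EE^*R$. Hence $\EE^*K\le C\sqrt n$.

For the last bound, condition on the wetting times $0=t_0<t_1<\dots<t_j=W$. The vertices choose their parents independently among the earlier vertices, with probabilities proportional to $e^{t_l}$. This is a weighted recursive tree in the sense of \cite{BV}. Let $g_i$ be the conditional mean generation of the $i$th vertex, and put $E_i=\sum_{l\le i}e^{t_l}$ and $\bar g_i=\sum_{l\le i}e^{t_l}g_l/E_i$. Then $g_{i+1}=1+\bar g_i$, so
\[
\bar g_{i+1}-\bar g_i=e^{t_{i+1}}/E_{i+1}\le\log(E_{i+1}/E_i).
\]
The conditional mean of $K$ is therefore $\bar g_{j-1}\le\log E_{j-1}\le W+\log n$. Now use the equality and Proposition \ref{prop:R}.
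\end{proof}

\subsection{Back to the ERRG}

\begin{Lemma}[Transfer]\label{lem:transfer}
The conditional laws, given connection, of $(W_n,H_n-1)$ in $G_n(p)$ and of $(W,K)$ in $\M_n(p)$ are at total variation distance at most $Cn^{-1/4}$.
\end{Lemma}

\begin{proof}
Let $\rho_n$ be the probability that $1$ and $2$ are connected in $G_n(p)$. We first show that
\begin{equation}\label{eq:rho}
\rho_n-\rho\le Cn^{-1/4}\rho_n.
\end{equation}
If $p>n^{-3/4}$, then $\M_n(p)$ is connected with probability $1-O(1/n)$, and \eqref{eq:rho} is clear. Otherwise, let $\theta=-\log(1-p)$. The simple graph underlying $\M_n(\theta)$ is $G_n(p)$. Deleting each edge of $\M_n(\theta)$ with probability $1-p/\theta\le p$ gives $\M_n(p)$. By Lemma \ref{lem:mom}, the geodesic loses an edge with conditional probability at most $Cp\sqrt n$. This proves \eqref{eq:rho}.

The lightest edge of $\M_n(p)$ on a given pair has the defective density $pe^{-x}\exp(-p(1-e^{-x}))$. So these lightest edges can be obtained from $G_n(p)$ by deleting each edge of weight $x$ independently, with a probability that is at most $px$. In this coupling $W_n\le W$. The probability that $G_n(p)$ has a geodesic from $1$ to $2$ and that it loses an edge is at most
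\[
\EE[1\wedge pW_n;W_n<\infty]\le\EE[pW;W<\infty]+\rho_n-\rho\le Cn^{-1/4}\rho_n,
\]
by Lemma \ref{lem:mom} and \eqref{eq:rho}. If the geodesic loses no edge, then $(W,K)=(W_n,H_n-1)$. Since $\rho\le\rho_n$, the lemma follows.
\end{proof}

\subsection{The minimal weight near criticality}

\begin{Proposition}[Barely supercritical weight]\label{prop:W}
If $\eps=\lambda-1\to0$ and $\eps^3n\to\infty$, then $\eps W-\log(4\eps^3n)\convd\Xi$ under $\PP^*$.
\end{Proposition}

\begin{proof}
Put $\omega=\eps n^{1/3}\to\infty$, $t_1=\eps^{-1}\log\omega$ and $n_1=\eps n/\omega=\omega^2/\eps^2$.

\emph{Step 1: branching up to time $t_1$.} The process $\Lambda=Y/\theta$ starts at $1$, decays exponentially at rate $1$, and jumps by $1$ at rate $\theta(n-1-N)\Lambda$. Let $\Lambda^\nu$ be the same process with jump rate $\nu\Lambda^\nu$. By thinning, $\Lambda\le\Lambda^\lambda$, and $\Lambda\ge\Lambda^{\lambda-\theta(n_1+1)}$ as long as $N\le n_1$. Since $\EE\Lambda^\lambda(t)=e^{\eps t}$, we have $\EE N(t_1)\le C\omega/\eps$. Hence $\PP(N(t_1)>n_1)=o(\eps)$.

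Both comparison values of $\nu$ satisfy $\nu-1=\eps(1+O(1/\omega))$. Applying the generator to $x\mapsto e^{-wx}$ shows that
\[
\EE\big[e^{-w(0)\Lambda^\nu(t)}\big]=e^{-w(t)},\qquad\text{where }w'=\nu(1-e^{-w})-w.
\]
Fix $z>0$ and take $w(0)=2z\eps/\omega$. Then $w$ stays below $3\eps$, so $(1/w)'=-(\nu-1)/w+(1+o(1))/2$. As $e^{(\nu-1)t_1}\sim\omega$, this gives $w(t_1)\sim2\eps z/(1+z)$. Hence $\xi=2\eps\Lambda(t_1)/\omega$ satisfies
\[
\frac{\EE[1-e^{-z\xi}]}{2\eps}\to\frac z{1+z}=\int_0^\infty(1-e^{-zx})e^{-x}\,dx .
\]
Subtract this from the same relation at $z+1$, and use the continuity theorem for Laplace transforms. We obtain
\begin{equation}\label{eq:xi}
(2\eps)^{-1}\PP(\xi\in dx)\to e^{-x}dx\quad\text{vaguely on }(0,\infty).
\end{equation}

\emph{Step 2: deterministic growth after $t_1$.} Fix $\kappa\in(0,1/2)$. Condition on the process up to time $t_1$, and assume that $\xi\in[\kappa,1/\kappa]$ and $N(t_1)\le n_1$. In this step, constants may depend on $\kappa$. Put $a_1=A(t_1)\le\theta n_1$ and $y_1=Y(t_1)=\lambda\eps^2\xi/(2\omega^2)$. Define $\eps_1$ by $1+\eps_1=\theta(n-1-N(t_1))$, so that $\eps_1=\eps(1+O(1/\omega))$. Then $y(a_1+b)=\bar y(b)+D(b)$, where
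\[
\bar y(b)=y_1+(1+\eps_1)(1-e^{-b})-b,
\]
and where $e^bD(b)$ is a centered martingale with $\EE D(b)^2\le2\theta b$.

On $I=[0,2(1-\kappa)\eps]$ we have $\bar y(b)\ge y_1+\kappa\eps b/2$. Cut $I$ into intervals $I_0,I_1,\dots$ at the points $2^jy_1/\eps$, $j\ge0$. Then $\bar y\ge c2^jy_1$ on $I_j$, and $\int_{I_j}db/\bar y\le C/\eps$. By Doob's inequality, $\Sigma=\sum_j\sup_{I_j}|D|/\bar y$ satisfies
\[
\EE\Sigma\le C\sum_{j\ge0}2^{-j/2}\sqrt{\theta/(\eps y_1)}\le C\omega^{-1/2}.
\]
So $\Sigma\le\omega^{-1/4}$ with conditional probability $1-o(1)$. On this event, $y$ is positive on $a_1+I$, and
\[
\int_I\Big|\frac1{y(a_1+b)}-\frac1{\bar y(b)}\Big|\,db\le\frac{C\Sigma}\eps=o(1/\eps).
\]
Put $\eta=y_1/\eps^2\sim\xi/(2\omega^2)$. Uniformly in $v\in[\kappa,1-\kappa]$,
\[
\eps\int_0^{2\eps v}\frac{db}{\bar y(b)}
=\int_0^{2v}\frac{dr}{\eta+(\eps_1/\eps)r-(1+o(1))r^2/2}
=\log\frac{2v}{\eta(1-v)}+o(1),
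\]
where we used $(\eps_1/\eps-1)\log\eta\to0$. Suppose now that also $V=(Q-a_1)/(2\eps)\in[\kappa,1-\kappa]$. Then $\Con$ occurs, and \eqref{eq:sellke} gives
\begin{equation}\label{eq:Wform}
\eps W=\log(4\omega^3)-\log\xi+\log\frac V{1-V}+o(1).
\end{equation}

\emph{Step 3: conditioning.} Let $\mathcal E_\kappa\subset\Con$ be the event that all conditions of Step 2 hold. Given $y$, the variable $V$ has density $(2+o(1))\eps$ on $[\kappa,1-\kappa]$. By \eqref{eq:xi}, the measure $(4\eps^2)^{-1}\PP((\xi,V)\in\cdot\,;\mathcal E_\kappa)$ converges to $e^{-x}dx\,dv$ on $[\kappa,1/\kappa]\times[\kappa,1-\kappa]$. The mass of this limit tends to $1$ as $\kappa\to0$, while $\rho\le(4+o(1))\eps^2$ by Lemma \ref{lem:cluster}. Hence $\rho\sim4\eps^2$, and $\lim_{\kappa\to0}\lim_{n\to\infty}\PP^*(\mathcal E_\kappa)=1$.

In the limit, $\xi$ is exponential and $V$ is an independent uniform variable. Thus $-\log\xi$ is Gumbel, and $\log(V/(1-V))$ is logistic, which is the law of $M_2-M_3$. The claim follows from \eqref{eq:Wform}.
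\end{proof}

\section{Balls and light paths for general weights}\label{sec:gen}
In this section we are in the setting of Theorem \ref{thm:max}, and constants may depend on all fixed parameters. Let $S_j$ be a sum of $j$ independent copies of $X$. Let $q=\mu/\lambda$ be the extinction probability for $\Poi(\lambda)$ offspring. For $s>0$ and $w>\phi'(s)$,
\begin{equation}\label{eq:cramer}
\lambda^j\PP(S_j\le t)\le e^{st-j\phi(s)},\qquad
\liminf_{\ell\to\infty}\frac1\ell\log\big(\lambda^\ell\PP(S_\ell\le\ell w)\big)\ge s\phi'(s)-\phi(s).
\end{equation}
The first bound is Markov's inequality. The second is the law of large numbers for the law of $X$ tilted by $e^{-sx}$, which has mean $\phi'(s)$.

\begin{Lemma}[Growth of balls]\label{lem:ball}
Let $\eta\in(0,1)$, $r=(1+\eta)\log n/(2\alpha)$ and $M=n^{1/2+\eta/4}$. There is $\lambda'\in(1,\lambda)$ such that the following holds for all large $n$ and all $n'\ge n-n^{4/5}$. In $G_{n'}(\lambda'/n)$, the ball of radius $r$ around a given vertex has at least $M$ vertices with probability at least $1-q-\eta$.
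\end{Lemma}

\begin{proof}
Take $1<\lambda''<\lambda'<\lambda$ and an integer $J$. Consider the branching process with $\min(\Poi(\lambda''),J)$ children per individual, born after i.i.d.\ delays $X$. Its extinction probability $\tilde q$ and Malthusian parameter $\tilde\alpha$ can be made arbitrarily close to $q$ and $\alpha$. Treat the individuals in order of birth, and choose their children among the unused neighbors in the graph. For large $n$, this embeds the process in the graph until $M$ individuals are born, because only $O(M)=o(n)$ vertices are used.

Let $B(t)$ be the number of births by time $t$. It remains to use the classical fact that $\liminf t^{-1}\log B(t)\ge\tilde\alpha$ a.s.\ on survival (see \cite{Big}). We recall the argument, which also covers lattice weights. Fix a small $\zeta>0$, and apply \eqref{eq:cramer} to this process with $s=\tilde\alpha$. For suitable $w$ and $\ell$, the descendants linked by blocks of $\ell$ generations with delay at most $\ell w$ form a Galton--Watson process with mean at least $e^{(\tilde\alpha-\zeta)\ell w}$. So the probability $x$ that $\liminf t^{-1}\log B(t)<\tilde\alpha-\zeta$ is less than $1$. This event forces the same event for each child of the root. Hence $x\le f(x)$, where $f$ is the offspring generating function, and so $x\le\tilde q$.
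\end{proof}

The next lemma uses the second moment method on light paths, as do \cite{ABL,AP}. By the \emph{core} we mean the 2-core of the giant component.

\begin{Lemma}[Light geodesics between marked vertices]\label{lem:light}
Let $a>0$, $0\le b<1$ and $s>0$ satisfy
\[
a\phi'(s)<1/\alpha,\qquad1-2b+a\big(s\phi'(s)-\phi(s)\big)>0 .
\]
Mark each vertex of $G_n(\lambda/n)$ independently with probability $\varrho=n^{-b}$. Then \whp\ two marked vertices are joined by a unique geodesic that has at least $(a-o(1))\log n$ edges in the core.
\end{Lemma}

\begin{proof}
Choose $w>\phi'(s)$ with $aw<1/\alpha$. By \eqref{eq:cramer}, there is an $\ell$ such that $P=\PP(S_\ell\le\ell w)$ and $m=\lambda^\ell P$ satisfy $1-2b+(a/\ell)\log m>0$. Put $k=\ell\lfloor a\log n/\ell\rfloor$. For some $\kappa\in(0,1)$ and all large $n$,
\begin{equation}\label{eq:kappa}
n\varrho\ge n^\kappa,\qquad n\varrho^2m^{k/\ell}\ge n^\kappa .
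\end{equation}
Call a directed path with $k$ edges \emph{light} if its ends are marked and each of its $k/\ell$ consecutive blocks of $\ell$ edges has weight at most $\ell w$. The number $T$ of light paths has mean $\EE T\sim n\varrho^2m^{k/\ell}\to\infty$.

\emph{Concentration.} Vertex-disjoint paths are light independently. Fix $\gamma$, and consider paths $\gamma'$ other than $\gamma$ and its reverse, such that $\gamma\cap\gamma'$ has $j\ge1$ components and $e$ edges. Each component is a subpath or a single vertex. Thus there are at most $(Ck^3)^jn^{k+1-e-j}$ such paths.

At most $e/\ell+2j$ blocks of $\gamma'$ contain an edge of $\gamma$. At most $i=\min(j,2)$ ends of $\gamma'$ are ends of $\gamma$. Given that $\gamma$ is light, $\gamma'$ is therefore light with probability at most $(\lambda/n)^{k-e}P^{(k-e)/\ell-2j}\varrho^{2-i}$. The conditional mean number of these light paths, divided by $\EE T$, is at most
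\[
(Ck^3)^jn^{-j}\varrho^{-i}m^{-e/\ell}
\le(Ck^3)^jn^{-j}\varrho^{-i}\max(1,n^{1-\kappa}\varrho^2)\le(Ck^3n^{-\kappa})^j,
\]
by \eqref{eq:kappa}. The sum over $e\le k$ and $j\ge1$ tends to $0$. Hence $T\ge\EE T/2$ \whp.

\emph{Most light paths have the required properties.} Condition on $\gamma=(v_0,\dots,v_k)$ being light, and let $G'$ be the graph without the edges of $\gamma$. If $\gamma$ is not the unique geodesic between its ends, then two of its vertices are joined in $G'$ by a path of weight at most $kw$. Choose $s'>\alpha$ with $s'aw<1$. By \eqref{eq:cramer}, this has probability at most
\[
\frac{(k+1)^2}n\sum_{j\ge1}e^{s'kw-j\phi(s')}=o(1).
\]
Next, $G'$ is within total variation distance $k\lambda/n$ of $G_n(\lambda/n)$. Let $h=\lceil\sqrt{\log n}\,\rceil$. By exchangeability, the giant component of $G'$ \whp\ contains one of the first $h$ and one of the last $h$ vertices of $\gamma$. The part of $\gamma$ between these two vertices then lies on a closed trail. Hence it lies in the 2-core of a component of linear size.

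So the expected number of light paths lacking one of these two properties is $o(\EE T)$. By Markov's inequality, \whp\ some light path has both. Since the giant is \whp\ the only component of linear size, the lemma follows.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}
By Lemma \ref{lem:transfer}, it suffices to prove Theorems \ref{thm:poi}--\ref{thm:clt} for $(W,K)$ in $\M_n(p)$. So we take $\theta=p$.

We use the following facts from \cite[Lemma 1.1.1 and its proof]{BHJ}. For $\nu>0$ and a set $B$ of non-negative integers, the equation
\[
\nu f(k+1)-kf(k)=\mathbf 1_B(k)-\PP(\Poi(\nu)\in B)
\]
has a solution $f=f_{\nu,B}$ with $\|f\|_\infty\le\min(1,\nu^{-1/2})$ and increments bounded by $1/\nu$. If $B=\{j\}$, then $f$ is non-positive and decreasing up to $j$, and positive and decreasing from $j+1$ on. In that case, therefore, $\|f\|_\infty\le1/\nu$.

\begin{proof}[Proof of Theorem \ref{thm:poi}]
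Let $B$ be a measurable set of pairs $(t,k)$, with sections $B_t$. Taking $F(k,t)=f_{\lambda t,B_t}(k+1)$ in \eqref{eq:id} gives
\[
\PP^*\big((W,K)\in B\big)-\PP^*\big((W,\Poi(\lambda W))\in B\big)=\EE^*[RF(K,W)].
\]
With $t_0=(\log n)/(4\lambda)$, the total variation distance is therefore at most
\[
\frac{2\EE^*R}{\sqrt{\log n}}+\EE^*[R;W\le t_0].
\]
The first term is bounded by Proposition \ref{prop:R}. For the second, recall that $\rho\ge1-e^{-p}\ge p/2$.

If $\lambda<n^{-1/4}$, counting paths gives $\EE[W;\Con]\le\sum_{k\ge1}kn^{k-1}p^k\le Cp$. Hence $\EE^*R\le\lambda\EE^*W\le Cn^{-1/4}$.

If $\lambda\ge n^{-1/4}$, let $U$ be the number of vertices within distance $t_0$ of vertex $1$. It is dominated by a Yule process of rate $\lambda$ at time $t_0$, so $\EE[U(U-1)]\le2e^{2\lambda t_0}=2\sqrt n$. By \eqref{eq:R} and exchangeability,
\[
\EE[R;W\le t_0]\le2pt_0\,\EE[U;W\le t_0]=\frac{2pt_0\,\EE[U(U-1)]}{n-1}.
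\]
Thus $\EE^*[R;W\le t_0]\le Cn^{-1/4}\log n$. This proves the upper bound.

Now let $\lambda\ge1+\delta$, and let constants depend on $\delta$. Because of the giant component, $\rho\ge c$. Counting paths gives $\PP(W\le t)\le p\int_0^te^{(\lambda-1)s}ds\le\beta e^{(\lambda-1)t}/n$. Hence $\EE^*(\log n-(\lambda-1)W)_+\le C$. Together with Lemma \ref{lem:mom}, this yields
\begin{equation}\label{eq:L1}
\EE^*|\lambda W-\beta\log n|\le C.
\end{equation}
Put $\psi(x)=1/(1+x^2)$ and $f_\nu(k)=\nu^{-1/2}\psi((k-\nu)/\sqrt\nu)$. The function $k\mapsto\nu f_\nu(k+1)-kf_\nu(k)$ has mean zero under $\Poi(\nu)$, and is bounded by $\sup|\psi'|+\sup|x\psi(x)|\le2$. By \eqref{eq:id}, the total variation distance is at least $\frac14\EE^*[Rf_{\lambda W}(K+1)]$.

By \eqref{eq:sellke} we have $R\ge Q$, and $\PP^*(Q\le x)\le x/\rho$. By \eqref{eq:L1}, $\lambda W/(\beta\log n)\to1$ in probability. By the upper bound already proved, $(K+1-\lambda W)/\sqrt{\lambda W}$ is tight. So $Rf_{\lambda W}(K+1)\ge c/\sqrt{\log n}$ with probability at least $1/2$ for large $n$. This proves the lower bound.
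\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:llt}]
Take $\nu=\beta\log n$ and $f=f_{\nu,B}$. By \eqref{eq:id},
\[
\PP^*(K\in B)-\PP(\Pi\in B)=\EE^*\big[(\nu-\lambda W+R)f(K+1)\big].
\]
By \eqref{eq:L1} and Proposition \ref{prop:R}, this is at most $C_\delta\|f\|_\infty$ in absolute value. Both claims follow from the bounds on $\|f\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barely}]
Proposition \ref{prop:W} gives the limit of the first coordinate, and shows that $\lambda_nW_n\to\infty$ in probability. The joint convergence then follows from Theorem \ref{thm:poi} and the CLT for the Poisson distribution. If $(\Xi_n,Z_n)$ denotes the pair in the theorem, then
\begin{equation}\label{eq:decomp}
\frac{H_n}{\beta_n}-\log(4\eps_n^3n)=\Xi_n+(1+o_\PP(1))\,Z_n\sqrt{\eps_n\log(\eps_n^3n)}.
\end{equation}
Since $\eps_n\log(\eps_n^3n)=\eps_n\log n+o(1)$, the last claim follows.
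\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
We argue along subsequences. Suppose that $(\lambda_n-1)\log n\to\infty$. If $\delta_n$ is bounded away from $0$, the CLT follows from Corollary \ref{cor:llt}. If $\delta_n\to0$, it follows from \eqref{eq:decomp}.

Conversely, suppose that the CLT holds along a subsequence on which $(\lambda_n-1)\log n$ is bounded above. If $(\lambda_n-1)n^{1/3}\to\infty$ along a further subsequence, Theorem \ref{thm:barely} gives a subsequential limit $\Xi+\sigma Z$. This limit has a non-zero third cumulant, which contradicts the convergence of types theorem. So we may assume that $\lambda\le1+Cn^{-1/3}$.

Put $H=K+1$. As $H$ is a positive integer, the CLT forces $c_n\to\infty$ and $b_n/c_n\to\infty$. In particular, $H/b_n\to1$ in probability. By \eqref{eq:mecke},
\[
h_k:=\PP(H=k)=\frac{(n-2)!}{(n-k-1)!}\,p^kg_k,\qquad1\le k\le n-1,
\]
where $g_k$ is the probability that a planted path of $k$ edges with i.i.d.\ exponential weights is a geodesic. Removing the last edge of a geodesic leaves a geodesic. So $g_{k+1}\le g_k$, and $h_{k+1}\le\lambda h_k$. Consequently,
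\[
\PP^*(H\le2b_n)\le C\max(1,\lambda)^{2b_n}\,\PP^*(H\le b_n/2).
\]
The left side tends to $1$ and the last probability tends to $0$. Hence $\lambda>1$ eventually, and $b_n/n^{1/3}\to\infty$.

On the other hand, Lemma \ref{lem:cluster} gives $\rho\le Cn^{-2/3}$. A planted path is a geodesic if no two of its vertices are connected in $\M$. For a small constant $\kappa$ and $k\le\kappa n^{1/3}$, we thus have $g_k\ge1-(k+1)^2\rho\ge1/2$, and so $h_k\ge c/n$. It follows that $\PP^*(H\le\kappa n^{1/3})$ is bounded away from $0$. This contradicts $H/b_n\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
The function in \eqref{eq:dstar} tends to infinity at both ends of $(\alpha,\infty)$. Let $s$ be a minimizer. Then $\phi(s)\le L$, since otherwise $s$ could be decreased. Hence $d^*=(1+s/\alpha)/\phi(s)$.

\emph{Upper bound.} Fix $d>d^*$ and put $k=\lceil d\log n\rceil$. Subpaths of geodesics are geodesics, so it suffices to exclude geodesics with exactly $k$ edges. Take $\eta$ small, and let $r,M,\lambda'$ be as in Lemma \ref{lem:ball}. Color each edge blue with probability $\lambda'/\lambda$, and red otherwise. Call a vertex \emph{fast} if its blue ball of radius $r$ has at least $M$ vertices, and \emph{slow} otherwise.

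Fix $x_0$ with $\PP(X\le x_0)>0$, and condition on the blue graph, which \whp\ has at most $\lambda n$ edges. Between two disjoint balls of size at least $M$, there are at least $M^2-\lambda n$ pairs that are not blue edges. Each is independently a red edge of weight at most $x_0$ with probability at least $c/n$. As $M^2/n=n^{\eta/2}$, a union bound shows that \whp\ any two fast vertices are within distance $2r+x_0$.

On this event, every geodesic $(v_0,\dots,v_k)$ has indices $i\le j$ with two properties. The segment from $v_i$ to $v_j$ has weight at most $2r+x_0$, and all vertices of the geodesic outside this segment are slow. Indeed, take the first and the last fast vertex, or $i=j=0$ if there is none.

Condition on a given path being present, and on its weights. Examine the $k-(j-i)$ vertices outside the segment one at a time. For each, reveal its blue ball of radius $r$ in the graph from which all other vertices of the path, and all earlier balls, are removed. Stop if this ball has at least $M$ vertices, for then the vertex is fast. At most $(k+1)M\le n^{4/5}$ vertices are ever removed, and the remaining graph is unexplored. By Lemma \ref{lem:ball}, all these vertices are slow with probability at most $(q+\eta)^{k-(j-i)}$.

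Now use \eqref{eq:cramer} and $\lambda q=e^{-L}\le e^{-\phi(s)}$. The expected number of paths with such indices is at most
\[
\sum_{0\le i\le j\le k}n\lambda^k(q+\eta)^{k-(j-i)}\,\PP(S_{j-i}\le2r+x_0)
\le n^{1+s/\alpha-d\phi(s)+O(\eta)+o(1)}.
\]
This tends to $0$ when $\eta$ is small, since $d\phi(s)>1+s/\alpha$.

\emph{Lower bound.} We extend a light geodesic at both ends into tall trees hanging from the core. Such trees also govern the unweighted diameter \cite{FR,RW}. Define
\[
a_*=\frac1{\alpha\phi'(s)},\qquad2b_*=1+\frac s\alpha-a_*\phi(s).
\]
Minimality gives $(\alpha+s)\phi'(s)\ge\phi(s)$, with equality if $\phi(s)<L$. Thus $b_*\ge0$, and $b_*=0$ unless $\phi(s)=L$. In both cases,
\begin{equation}\label{eq:split}
d^*=a_*+2b_*/L.
\end{equation}
Concavity gives $\phi(s)\ge(s-\alpha)\phi'(s)$, so $b_*\le1$. Fix $\eta\in(0,1)$, and put $a=(1-\eta)a_*$, $b'=(1-\eta)b_*$ and $b=b'+\eta/4<1$. Then $a\phi'(s)<1/\alpha$ and $1-2b+a(s\phi'(s)-\phi(s))=\eta/2$. So Lemma \ref{lem:light} applies.

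The giant component consists of the core and a tree $T_x$ hanging from each core vertex $x$. Ding, Lubetzky and Peres \cite[Theorem 1]{DLP} construct a model made of a random core of linear size, with independent $\Poi(\mu)$ Galton--Watson trees attached to its vertices. They prove that every graph property that holds \whp\ in this model holds \whp\ for the giant component. The size of such a tree has an exponential tail, and its height is at least $h$ with probability at least $c\mu^h$. Hence, \whp, all trees $T_x$ have at most $\log^2n$ vertices, and the set
\[
\mathcal T=\{x:T_x\text{ has height at least }\lfloor b'\log n/L\rfloor\}
\]
has at least $cn^{1-b'}$ elements.

Call two core vertices a \emph{long pair} if they are joined by a unique geodesic with at least $(a-o(1))\log n$ edges, where the $o(1)$ is that of Lemma \ref{lem:light}. This property depends only on the weighted core. By Lemma \ref{lem:light}, the set of $x$ for which $T_x$ has a marked vertex \whp\ contains a long pair. Given the weighted graph, this set contains each core vertex independently, with probability at most $n^{-b}\log^2n$ on the above event. By monotonicity, a uniformly chosen set of at least $2n^{1-b}\log^2n$ core vertices also contains a long pair \whp.

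Permuting the hanging trees among the core vertices preserves the law of the weighted graph. So, given the weighted core and $|\mathcal T|$, the set $\mathcal T$ is uniform among the subsets of the core of that size. Since $b'<b$, it \whp\ contains a long pair $x,x'$. A deepest vertex of $T_x$ and a deepest vertex of $T_{x'}$ are then joined by a unique geodesic with at least
\[
(a+2b'/L-o(1))\log n=\big((1-\eta)d^*-o(1)\big)\log n
\]
edges, by \eqref{eq:split}. As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
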